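\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}

\title[Coxeter polytopes with few pairs of disjoint facets]
{Hyperbolic Coxeter polytopes with few pairs of disjoint facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Felikson and Tumarkin proved that only finitely many compact hyperbolic
Coxeter polytopes of dimension $d\ge4$ with $n$ facets have at most $n-d-2$
pairs of disjoint facets, and that a finite algorithm lists them. We give a
short proof. A covering argument bounds the labels of the Coxeter diagram
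linearly in $n$, a packing argument bounds $n$, and the facets are then
recovered one at a time from quadratic equations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of the finiteness theorem
of Felikson and Tumarkin~\cite{FT}. Recall that a convex polytope in $\HH^d$
is a \emph{Coxeter polytope} if each of its dihedral angles has the form
$\pi/k$ with $k$ an integer. We write $n$ for the number of facets and $p$ for
the number of pairs of disjoint facets. Denote by $\PP$ the set of isometry
classes of compact hyperbolic Coxeter polytopes with
$$d\ge4\qquad\text{and}\qquad p\le n-d-2,$$
and by $\PP_d$ its part in dimension $d$.

\begin{thm}[Theorems~\ref{finite} and~\ref{alg}]
There are finitely many polytopes in $\PP$, and the finite algorithm of
Section~\ref{s-alg} produces the complete list of them.
\end{thm}

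\begin{remark}
Our constants are computable but large, and the algorithm is not meant to be
fast. The computer classification of $\PP_4$ and the study of essential
polytopes, also contained in~\cite{FT}, are not discussed here.
\end{remark}

Compact Coxeter polytopes with $p=0$ and $p=1$ were classified
in~\cite{FT0,FT1}. The only proof of the Main Theorem known to us is the
original one. It first bounds the dihedral angles of polytopes in $\PP_d$ from
below in terms of $d$. This takes a series of estimates for local determinants
of Coxeter diagrams, a separate study of polygons and $3$-polytopes, and an
induction on $d$. The bound on the angles is then used to bound $n$, and
finiteness follows from Andreev's uniqueness theorem~\cite{An}.

We bound $n$ without any lower bound on the angles. The bound on the angles
may then depend on $n$, and in this form it has a direct geometric proof, valid
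for every compact Coxeter polytope of dimension at least $4$. Local
determinants, the induction on dimension, the lists of elliptic and Lann\'er
diagrams, and the uniqueness theorem are not needed. We use only the basic
properties of Coxeter polytopes listed in Section~\ref{s-cox} and Vinberg's
bound $d\le29$~\cite{V2}; the proof in~\cite{FT} uses these as well.
(Once $n$ is bounded, so is the volume, and finiteness could also be deduced
from Wang's theorem on lattices of bounded covolume~\cite{W}. That route is not
elementary and does not by itself give an algorithm, and we do not take it.)

Several ideas are borrowed. As in~\cite{FT}, we study a small angle through
the corresponding face of codimension $2$, which is a Coxeter polytope by
results of Borcherds~\cite{Bo} and Allcock~\cite{Al}; the case we need is
reproved below. Lemma~\ref{cover} is related to the collar estimates for axes
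of rotations of high order~\cite{GM}. Lemma~\ref{diam} is a weak form of the
Margulis lemma, and plays the role of~\cite[Lemma~3.4]{FT}. Lemma~\ref{pairs}
adapts the classical observation that the smallest ball of a packing touches
boundedly many others (see e.g.~\cite{MTTV}). Finally, the idea of recovering
facets from quadratic equations while walking along the edges of the polytope
is due to~\cite[Sections~5 and~6]{FT}; Lemma~\ref{order} is a shorter way to
carry it out.

\medskip

The proof is organized as follows. Section~\ref{s-cox} fixes the notation. In
Section~\ref{s-tools} we show that a compact Coxeter polytope of dimension at
least $2$ cannot have a small diameter, and we choose a numbering of the facets
of a polytope from $\PP$. In Section~\ref{s-label} we show that a face with
dihedral angle $\pi/k$ is covered by $n$ balls of radius about $2\pi/k$, which
bounds $k$. In Section~\ref{s-fin} we bound $n$ and deduce that $\PP$ is
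finite. Section~\ref{s-alg} turns this proof into an algorithm.

\section{Coxeter polytopes and their normals}
\label{s-cox}

Let $\HH^d$ be the upper sheet of the hyperboloid $(x,x)=-1$ in $\R^{d,1}$, so
that the distance $\rho$ is given by $\cosh\rho(x,y)=-(x,y)$. A vector $e$ with
$(e,e)=1$ is called a \emph{unit} vector. The hyperbolic sine of the distance
from $x\in\HH^d$ to the hyperplane $e^\perp$ equals $|(x,e)|$. The space
$x^\perp$ is Euclidean, and the orthogonal projection $\bar z=z+(z,x)x$ of a
vector $z$ to $x^\perp$ satisfies
\begin{equation}
\label{proj}
|\bar z|^2=(z,z)+(z,x)^2 .
\end{equation}

Let $P\subset\HH^d$, $d\ge2$, be a compact Coxeter polytope with facets
$f_1,\dots,f_n$ and outward unit normals $e_1,\dots,e_n$:
$$P=\{x\in\HH^d\mid (x,e_i)\le0\ \text{ for all } i\}.$$
Its \emph{Coxeter diagram} is the graph on the set of facets in which $f_i$ and
$f_j$ are joined when $(e_i,e_j)\ne0$. An edge is \emph{dotted} if the two
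facets are disjoint, and has \emph{label} $k$ if they meet at the angle
$\pi/k$. The following properties are standard, see~\cite{V1}.
\begin{itemize}
\item[(P1)] $P$ is simple: a non-empty intersection of $j$ facets is a face of
codimension $j$. The normals of the $d$ facets containing a vertex $v$ form a
basis of $v^\perp$. Hence, together with the normal of any other facet, they
form a basis of $\R^{d,1}$.
\item[(P2)] If $f_i$ and $f_j$ are distinct and intersect, then
$(e_i,e_j)=-\cos(\pi/k)$ for an integer $k\ge2$. If they are disjoint, then
$(e_i,e_j)\le-1$. In particular, for $i\ne j$ the product $(e_i,e_j)$ is either
zero or at most $-1/2$.
\item[(P3)] The Coxeter diagram of $P$ is connected.
\end{itemize}

\begin{theorem}[Vinberg~\cite{V2}]
\label{vinberg}
If $\HH^d$ contains a compact Coxeter polytope, then $d\le29$.
\end{theorem}

We put $C_K=\{-\cos(\pi/k)\mid k=2,3,\dots,K\}$.

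\section{Technical tools}
\label{s-tools}

The first lemma holds for all compact Coxeter polytopes.

\begin{lemma}
\label{diam}
For every $d\ge2$ one can compute a rational number $\delta(d)>0$ such that
each compact Coxeter polytope in $\HH^d$ has diameter at least $\delta(d)$.
\end{lemma}

\begin{proof}
Let $D$ be the diameter of the polytope and $v$ one of its vertices. Then
$|(v,e_i)|\le\sinh D$ for all $i$.

\smallskip\noindent
{\bf Case 1:} $(e_i,e_j)\in C_6$ for all $i\ne j$.
Let $G$ be the Gram matrix of the $d$ normals at $v$, let $e$ be any other
normal, and let $b$ be the column of products of $e$ with the normals at $v$.
The projection of $e$ to $v^\perp$ has squared length $b^TG^{-1}b$, so
by~\eqref{proj}
$$0<b^TG^{-1}b-1=(v,e)^2\le\sinh^2D.$$
There are finitely many positive definite $d\times d$ matrices $G$ with unit
diagonal and other entries in $C_6$, and finitely many $b\in C_6^{\,d}$. Let
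$\varepsilon(d)$ be the least positive value of $b^TG^{-1}b-1$ over all these
pairs. Then $\sinh^2D\ge\varepsilon(d)$.

\smallskip\noindent
{\bf Case 2:} some product, say $(e_1,e_2)$, is not in $C_6$.
Then $(e_1,e_2)\le-\cos(\pi/7)<-0.9$ by (P2). The diagram is connected and has
at least three nodes, so some third normal $e_3$ satisfies
$(e_3,e_1+e_2)\le-1/2$. For $z=2e_1+2e_2+e_3$ we get
$$(z,z)=9+8(e_1,e_2)+4(e_3,e_1+e_2)<9-7.2-2=-1/5.$$
By~\eqref{proj}, $1/5<(z,v)^2\le25\sinh^2D$.

\smallskip
Thus any rational $\delta>0$ with
$\sinh^2\delta<\min\{\varepsilon(d),1/125\}$ will do.
\end{proof}

The second lemma uses the assumption on $p$.

\begin{lemma}
\label{order}
The facets of a polytope $P\in\PP_d$ can be numbered so that
\begin{itemize}
\item[1)] $f_1,\dots,f_d$ have a common vertex;
\item[2)] for each $j>d$ the facet $f_j$ intersects some $d$ preceding facets
whose normals, together with $e_j$, form a basis of $\R^{d,1}$.
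\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the graph formed by all the $n$ nodes and the $p$ dotted edges
of the diagram. It has at least $n-p>d$ connected components, and facets from
different components intersect. Start with the facets $f_1,\dots,f_d$ containing
some vertex $v_0$. As long as unnumbered facets remain, choose the next one as
follows.

If some component of $\Gamma$ has no numbered facet, take any facet of this
component. It intersects $f_1,\dots,f_d$, and 2) holds by (P1).

Suppose that every component has a numbered facet. Walk along the edges of $P$
from $v_0$ towards an unnumbered facet, and stop at the first vertex $v$ that
lies in an unnumbered facet $f$. The other $d-1$ facets at $v$ contain the
previous vertex of the path, so they are numbered. Some component of $\Gamma$
contains none of the $d$ facets at $v$; let $g$ be a numbered facet in it. Then
$f$ intersects $g$ and the other $d-1$ facets at $v$. Since $v\notin g$, the
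normals of these $d+1$ facets form a basis by (P1), and we take $f$ as the next
facet.
\end{proof}

\section{Upper bound for labels of edges}
\label{s-label}

In this section $P$ is any compact Coxeter polytope of dimension $d\ge4$ with
$n$ facets. We first describe a face at which the dihedral angle is small.

\begin{lemma}
\label{cover}
Let $f_1$ and $f_2$ meet at the angle $\pi/k$, where $k\ge7$. Then the face
$F=f_1\cap f_2$
\begin{itemize}
\item[1)] is a compact Coxeter polytope of dimension $d-2$;
\item[2)] is covered by at most $n$ balls of radius $r$, where
$\tanh r=2\pi/k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U$ be the Euclidean plane spanned by $e_1$ and $e_2$, and let
$\Pi=U^\perp\cap\HH^d\cong\HH^{d-2}$, so that $F=P\cap\Pi$. For $i\ge3$ write
$e_i=u_i+w_i$ with $u_i\in U$ and $w_i\in U^\perp$. Call $f_i$ a
\emph{neighbor} if $u_i\ne0$.

For a neighbor, (P2) gives $(u_i,e_1+e_2)\le-1/2$. On the other hand,
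$|e_1+e_2|=2\sin(\pi/2k)<\pi/k$. Therefore
\begin{equation}
\label{long}
|u_i|>k/2\pi>1,
\end{equation}
and $(w_i,w_i)=1-|u_i|^2<0$. Since $(y,w_i)=(y,e_i)\le0$ for $y\in F$, the
vector $w_i$ is a positive multiple of a point $x_i\in\Pi$. Hence
\begin{equation}
\label{dist}
(y,e_i)=-\sqrt{|u_i|^2-1}\,\cosh\rho(y,x_i)\qquad\text{for all }y\in\Pi.
\end{equation}

By~\eqref{dist}, the inequalities $(y,e_i)\le0$ coming from neighbors hold on
the whole of $\Pi$. So the outward unit normals of $F$ in $\Pi$ are among those
$e_i$ that lie in $U^\perp$, and 1) follows from (P1) and (P2).

To prove 2), put $\xi=-(e_1+e_2)/|e_1+e_2|$ and take any $y\in F$. As $P$ is
compact, the ray $y\cosh t+\xi\sinh t$, $t\ge0$, leaves $P$. Thus, for some $i$
and some $t>0$,
$$0\le-(y,e_i)<(\xi,e_i)\tanh t.$$
In particular, $(\xi,e_i)>0$. Since $\xi\in U$ has negative products with $e_1$
and $e_2$, the facet $f_i$ is a neighbor, and $-(y,e_i)<(\xi,u_i)\le|u_i|$.
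Now~\eqref{dist} gives $\cosh\rho(y,x_i)<|u_i|/\sqrt{|u_i|^2-1}$, that is,
$$\tanh\rho(y,x_i)<1/|u_i|<2\pi/k$$
by~\eqref{long}. So the balls of radius $r$ centered at the points $x_i$
cover $F$.
\end{proof}

Comparing this with Lemma~\ref{diam}, we obtain the required bound.

\begin{theorem}
\label{label}
If $\pi/k$ is a dihedral angle of $P$, then $k\le7+14n/\delta(d-2)$.
\end{theorem}

\begin{proof}
We may assume that $k\ge7$. Let $F$ and $r$ be as in Lemma~\ref{cover}. Since
$d-2\ge2$, Lemma~\ref{diam} shows that $F$ contains a segment of length
$\delta=\delta(d-2)$. A ball of radius $r$ covers a part of this segment of
length at most $2r$, so $\delta\le2nr$. Hence
$$k=2\pi\coth r\le2\pi(1+1/r)\le7(1+2n/\delta).\qedhere$$
\end{proof}

\section{Finiteness of $\PP$}
\label{s-fin}

We now bound the number of facets. The reason for the bound is that in a
polytope with many facets most pairs of facets are disjoint.

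\begin{lemma}
\label{pairs}
A compact Coxeter polytope in $\HH^d$ with $n$ facets has fewer than $5^dn$
pairs of intersecting facets.
\end{lemma}

\begin{proof}
Choose an interior point $o$, put $s_i=-(o,e_i)>0$, and number the facets so
that $s_1\le\dots\le s_n$. It suffices to show that for each $j$ the set
$I=\{i<j\mid f_i\cap f_j\ne\emptyset\}$ has fewer than $5^d$ elements.

Let $x=(o+s_je_j)/\sqrt{1+s_j^2}\in\HH^d$ be the foot of the perpendicular from
$o$ to $e_j^\perp$. For $i\in I$ we have $|(e_i,e_j)|<1$, so
$$|(x,e_i)|\le\frac{s_i+s_j}{\sqrt{1+s_j^2}}<2.$$
Project the normals to the Euclidean $d$-space $x^\perp$. By~\eqref{proj} and
(P2), for distinct $i,l\in I$,
$$|\bar e_i|^2<5,\qquad|\bar e_i-\bar e_l|^2\ge(e_i-e_l,e_i-e_l)\ge2.$$
So the open balls of radius $1/\sqrt2$ centered at $\bar e_i$, $i\in I$, are
disjoint and lie in a ball of radius $\sqrt5+1/\sqrt2$. Comparing volumes, we
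get $|I|\le(\sqrt{10}+1)^d<5^d$.
\end{proof}

For $d\ge4$ put
$$N(d)=2\cdot5^d+2,\qquad K(d)=\lceil7+14N(d)/\delta(d-2)\rceil.$$

\begin{cor}
\label{bounds}
If $P\in\PP_d$, then $n\le N(d)$, and $(e_i,e_j)\in C_{K(d)}$ for any two
distinct intersecting facets $f_i$ and $f_j$.
\end{cor}

\begin{proof}
By Lemma~\ref{pairs}, $n(n-1)/2<5^dn+p<(5^d+1)n$, so $n\le N(d)$. The second
statement follows from Theorem~\ref{label}.
\end{proof}

It remains to recover the polytope from these bounded data. Denote by
$\R^d\subset\R^{d,1}$ the orthogonal complement of $(0,\dots,0,1)\in\HH^d$.

\begin{defin}
A sequence of unit vectors $e_1,\dots,e_n\in\R^{d,1}$, where $d\le n\le N(d)$,
is \emph{admissible} if
\begin{itemize}
\item[(A1)] $e_1,\dots,e_d$ lie in $\R^d$, their pairwise products belong to
$C_{K(d)}$, and their coordinates form a triangular matrix with positive
diagonal ($e_i$ has zero coordinates after the $i$-th one);
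\item[(A2)] for each $j>d$ there are $d$ preceding vectors that form a basis of
$\R^{d,1}$ together with $e_j$, and whose products with $e_j$ belong to
$C_{K(d)}$.
\end{itemize}
\end{defin}

\begin{lemma}
\label{adm}
For each $d\ge4$ there are finitely many admissible sequences. Every
$P\in\PP_d$ can be placed in $\HH^d$ so that its normals, suitably numbered,
form one of them.
\end{lemma}

\begin{proof}
Vectors satisfying (A1) are determined by their Gram matrix (this is the
Cholesky decomposition), so there are finitely many choices for
$e_1,\dots,e_d$. Given $e_1,\dots,e_{j-1}$, there are finitely many ways to
choose linearly independent vectors $b_1,\dots,b_d$ among them and numbers
$c_1,\dots,c_d\in C_{K(d)}$. For each choice, the equations
\begin{equation}
\label{line}
(e,b_1)=c_1,\quad\dots,\quad(e,b_d)=c_d
\end{equation}
define an affine line. Its direction vector $\nu$ is such that $\nu^\perp$ is
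the span of $b_1,\dots,b_d$. Suppose that the line contains a unit vector $e$
outside this span. Then $(e,\nu)\ne0$, so the polynomial
$$(e+t\nu,e+t\nu)-1=2t(e,\nu)+t^2(\nu,\nu)$$
is not identically zero, and the line contains at most two unit vectors. Thus
there are finitely many choices for $e_j$, and the first statement follows.

Now let $P\in\PP_d$, and number its facets as in Lemma~\ref{order}. Move the
common vertex of $f_1,\dots,f_d$ to $(0,\dots,0,1)$, and apply an element of
$O(d)$ to bring $e_1,\dots,e_d$ to the triangular form. By
Corollary~\ref{bounds}, the sequence of normals is admissible.
\end{proof}

A polytope is determined by its normals, so each $\PP_d$ is finite. By
Theorem~\ref{vinberg}, $\PP_d$ is empty for $d>29$. This proves the first half
of the Main Theorem.

\begin{theorem}
\label{finite}
The class $\PP$ consists of finitely many polytopes.
\end{theorem}

\begin{remark}
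Lemma~\ref{pairs} and Theorem~\ref{label} do not involve $p$. By Andreev's
uniqueness theorem~\cite{An}, a compact acute-angled polytope of dimension at
least $3$ is determined by its combinatorial type and dihedral angles. Hence,
for any fixed $c<1$, only finitely many compact hyperbolic Coxeter polytopes of
dimension at least $4$ satisfy $p\le c\binom n2$.
\end{remark}

\section{Algorithm}
\label{s-alg}

The coordinates of admissible vectors are real algebraic numbers. Arithmetic
operations, square roots and comparisons of such numbers can be performed
exactly, and the steps below use nothing else. For each $d=4,\dots,29$ we
compute $N(d)$ and $K(d)$ and proceed as follows.

\smallskip\noindent
{\bf Step 1: generating the normals.}
List all admissible sequences as in the proof of Lemma~\ref{adm}. Start from
the Cholesky decompositions of the positive definite $d\times d$ matrices with
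unit diagonal and other entries in $C_{K(d)}$. Extend each sequence of length
less than $N(d)$ in all possible ways by a solution of~\eqref{line} and
$(e,e)=1$ lying outside the span of $b_1,\dots,b_d$. (If a whole line consists
of unit vectors, it has no such solution and is skipped.)

\smallskip\noindent
{\bf Step 2: selecting the polytopes.}
For each sequence $e_1,\dots,e_n$, find by linear algebra the faces of the cone
$$Q=\{x\in\R^{d,1}\mid(x,e_i)\le0\ \text{ for all }i\}.$$
Keep the sequence if $Q$ has non-empty interior, contains no line, has $n$
facets, and all its extreme rays meet $\HH^d$. These conditions say exactly
that $P=Q\cap\HH^d$ is a compact polytope with outward normals
$e_1,\dots,e_n$. Then keep $P$ only if $(e_i,e_j)\in C_{K(d)}$ for all pairs of
intersecting facets, and at most $n-d-2$ pairs of facets are disjoint.

\smallskip\noindent
{\bf Step 3: removing repetitions.}
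The normals of $P$ span $\R^{d,1}$, so two of the remaining polytopes are
isometric if and only if the Gram matrices of their normals agree after a
renumbering. Output one polytope from each isometry class.

\begin{theorem}
\label{alg}
The algorithm terminates, and its output is the list of all polytopes of $\PP$.
\end{theorem}

\begin{proof}
By Lemma~\ref{adm}, Step~1 produces finitely many sequences, and Steps~2 and~3
are finite checks on them. Every polytope kept in Step~2 belongs to $\PP$.
Conversely, a polytope of $\PP$ has dimension at most $29$ by
Theorem~\ref{vinberg}, appears in Step~1 by Lemma~\ref{adm}, and passes Step~2
by Corollary~\ref{bounds}.
\end{proof}

\end{document}
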